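\documentclass[10pt]{amsart}
\usepackage{fullpage,amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Fl}{\mathbb{F}_{\ell}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\XD}{X_{D_{\ell-1}}(\ell)}
\newcommand{\XDt}{X_{D_{10}}(11)}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Local-global principle for 11-isogenies in every degree,\\ and exceptional primes in odd degree}
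\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Local-global principle, exceptional primes, points of odd degree, winding quotient, Gross vectors}
\subjclass[2020]{Primary 11G18, 14G05, Secondary 11G05}

\begin{document}

\begin{abstract}
We prove that the local-global principle for $11$-isogenies of elliptic curves holds over all number fields of degree $d$ exactly when $d=1$ or $3$. For fields of odd degree $d\geq3$ we lower Anni's bound $6d+1$ for exceptional primes to $2d+1$, apart from a set of primes of density zero which has no element below $60000$. In particular, $7$ is the only exceptional prime in degree $3$, and $7$ and $11$ are the only ones in degrees $5$ and $7$. These results come from a study of the points of odd degree on the modular curves $\XD$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $\ell$ and an elliptic curve $E$ over a number field $K$. An $\ell$-isogeny of $E$ defined over $K$ can be reduced at every prime of good reduction. Sutherland \cite{Sutherland12} asked whether the reductions detect it.

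\begin{question}\label{question:main}
Suppose that the reduction of $E$ has an $\ell$-isogeny over the residue field at all primes of $K$ outside a set of density zero. Must $E$ have an $\ell$-isogeny over $K$?
\end{question}

When the answer is negative and $j(E)\neq0,1728$, the pair $(\ell,j(E))$ and the prime $\ell$ are called \textit{exceptional for $K$}. Write $H_{E,\ell}\subseteq\PGL_2(\Fl)$ for the projective image of $G_K$ acting on $E[\ell]$. By Chebotarev's theorem, the answer is negative exactly when each element of $H_{E,\ell}$ has a fixed point on $\PP^1(\Fl)$ while the group has none. For odd $\ell$ put $\ell^*=\leg{-1}{\ell}\ell$.

\begin{theorem}[{\cite[Lemma 1, Theorem 2]{Sutherland12}}]\label{thm:Sutherland}
The prime $2$ is never exceptional. If $(\ell,j(E))$ is exceptional for $K$ and $\sqrt{\ell^*}\notin K$, then $\ell\equiv3\pmod4$, and $H_{E,\ell}$ is a dihedral group of order $2k$, with $k>1$ odd, inside the normaliser of a split Cartan subgroup. Over $\QQ$ there is exactly one exceptional pair, namely $(7,2268945/128)$.
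\end{theorem}

Banwait and Cremona \cite[Proposition 1.3]{BanwaitCremona14} and Anni \cite{Anni14} treated the case $\sqrt{\ell^*}\in K$, in which only primes $\ell\equiv1\pmod4$ can be exceptional. That case does not arise in odd degree, and there one has a bound in terms of the degree alone.

\begin{theorem}[{\cite[Theorem 4.3]{Anni14}}]\label{thm:Anni}
If $\ell$ is exceptional for a field of odd degree $d$, then $7\leq\ell\leq6d+1$.
\end{theorem}

For cubic fields this leaves $7$, $11$ and $19$. The prime $11$ over quadratic fields was studied by Gajovi\'c, Hanselman and Koutsianas through the genus $6$ curve $\XDt$, which is a double cover of
\[
C=X_{sp}^+(11):\quad y^2=x^6-6x^5+11x^4-8x^3+11x^2-6x+1.
\]

\begin{theorem}[{\cite[Theorem 8 and Section 4]{GHK}}]\label{thm:GHK}
The curve $C$ has six rational points, and its Jacobian has rank $1$ over $\QQ$. The closed points of degree $2$ on $\XDt$ are the six fibres above $C(\QQ)$.
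\end{theorem}

Our first result settles Question \ref{question:main} for $\ell=11$ in every degree.

\begin{theorem}\label{thm:eleven}
The prime $11$ is exceptional for some number field of degree $d$ if and only if $d\neq1,3$. More precisely:
\begin{enumerate}
\item It is not exceptional for $\QQ$ or for any cubic field.
\item The exceptional pairs $(11,j_0)$ over quadratic fields $K$ all have complex multiplication. They are
\[
\begin{array}{c|ccccc}
j_0&-3375&16581375&8000&-884736&-884736000\\ \hline
K&\QQ(\sqrt{77})&\QQ(\sqrt{77})&\QQ(\sqrt{22})&\QQ(\sqrt{209})&\QQ(\sqrt{473})
\end{array}
\]
\item For every $d\geq4$, infinitely many fields of degree $d$ have an exceptional pair $(11,j_0)$ without complex multiplication.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (2) is a consequence of Theorem \ref{thm:GHK}. It shows that \cite[Theorem 7]{GHK} and \cite[Conjecture 1.14]{BanwaitCremona14}, which say that $11$ is not exceptional for any quadratic field, have to be restricted to curves without complex multiplication. In \cite{GHK} the five values $j_0$ are discarded because the modular polynomial $\Phi_{11}(x,j_0)$ has a rational root. That root is the double root $x=j_0$. It comes from two endomorphisms of degree $11$, and $G_K$ interchanges their kernels.
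\end{remark}

Part (1) is a special case of a bound in odd degree. Let $H_D\in\ZZ[x]$ be the class polynomial of the imaginary quadratic order of discriminant $D$, and set
\[
\cE=\left\{\ell>7\text{ prime}:\ \ell\equiv7\ (\mathrm{mod}\ 24),\ \text{and }\leg{H_D(0)}{\ell}=1\text{ for every $D$ with }\leg{D}{\ell}=-1\right\}.
\]

\begin{theorem}\label{thm:odd}
Let $\ell$ be an exceptional prime for a number field of odd degree $d\geq3$. Then
\[
\ell\leq2d+1\qquad\text{or}\qquad\ell\in\cE.
\]
The set $\cE$ has density zero in the primes and has no element below $60000$. In particular, $\ell\leq2d+1$ whenever $d<10^4$.
\end{theorem}

\begin{corollary}\label{cor:small}
The set of primes which are exceptional for some field of degree $d$ is $\{7\}$ for $d=3$, and $\{7,11\}$ for $d=5$ and for $d=7$.
\end{corollary}

We deduce the bound from the following statement about the curve $\XD$ of Section \ref{sec:curve}.

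\begin{theorem}\label{thm:points}
Let $\ell\geq11$ be a prime with $\ell\equiv3\pmod4$ and $\ell\notin\cE$. The least odd degree of a closed point of $\XD$ is $(\ell-1)/2$.
\end{theorem}

\begin{remark}
We expect that $\cE$ is empty, but we have not proved it. The bound $2d+1$ is attained for $d=3$ and $d=5$. In general the degree in Theorem \ref{thm:points} is attained by cusps, so any further improvement has to distinguish cusps from other points. In the opposite direction, every prime $\ell\geq11$ with $\ell\equiv3\pmod4$ is exceptional for infinitely many fields of degree $(\ell^2-1)/24$, by Lemmas \ref{lemma:hilbert} and \ref{lemma:eta}.
\end{remark}

The proof of Theorem \ref{thm:points} has a local and a global step. The local step refines Anni's use of Serre's description of inertia \cite{Serre72}. It leaves one configuration, with $\ell\equiv7\pmod{12}$ and $j\equiv0$ at a prime above $\ell$. The global step excludes it by a reciprocity law: modulo $\ell$, the winding quotient of $J_0(\ell)$ forces certain products of supersingular invariants to be squares. Working in characteristic $\ell$, and producing characters of the winding quotient from Gross vectors, are ideas of Parent \cite{Parent05}; see also \cite{BPR13}. Those papers use them to construct formal immersions. Here the degree is too large for that, and we use the $2$-part of the toric reduction instead.

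Apart from Theorem \ref{thm:GHK}, which is needed only for parts (2) and (3) of Theorem \ref{thm:eleven}, no machine computation is used.

\section{The modular curve $\XD$}\label{sec:curve}

From now on $\ell\geq11$ is a prime with $\ell\equiv3\pmod4$. We put $n=(\ell-1)/2$, which is odd, and $\chi=\leg{\cdot}{\ell}$. Let $\cD\subset\PGL_2(\Fl)$ be the dihedral group of order $\ell-1$ formed by the \textit{rotations} $z\mapsto az$ and the \textit{reflections} $z\mapsto a/z$, where $a$ runs over the non-zero squares. The rotations lie in $\PSL_2(\Fl)$ and the reflections do not. The orbits of $\cD$ on $\PP^1(\Fl)$ are $\{0,\infty\}$, the $n$ non-zero squares and the $n$ non-squares.

\begin{lemma}\label{lemma:group}
Let $E/K$ be an elliptic curve with $j(E)\neq0,1728$. If $H_{E,\ell}=\cD$, then $(\ell,j(E))$ is exceptional for $K$. If $(\ell,j(E))$ is exceptional for $K$ and $\sqrt{-\ell}\notin K$, then $H_{E,\ell}$ is conjugate to a subgroup of $\cD$.
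\end{lemma}

\begin{proof}
Each element of $\cD$ has a fixed point and $\cD$ has none, which gives the first claim. For the second, Theorem \ref{thm:Sutherland} lets us assume that $H_{E,\ell}$ preserves $\{0,\infty\}$. Its elements of odd order are then rotations. Its involutions do not commute with these, so they have the form $z\mapsto a/z$. They have fixed points, so $a$ is a square.
\end{proof}

Let $X=\XD$ be the modular curve over $\QQ$ attached to the preimage of $\cD$ in $\operatorname{GL}_2(\Fl)$. This preimage contains $-1$, so every non-cuspidal point of $X(K)$ comes from an elliptic curve $E/K$ with $H_{E,\ell}\subseteq\cD$ \cite[VI.3.2]{DR73}. The closed cusps of $X$ correspond to the orbits of $\cD$ on $\PP^1(\Fl)$, and an orbit with stabiliser of order $k$ gives a cusp of degree $(\ell-1)/k$. Hence the cusps have degrees $2$, $n$ and $n$.

\begin{lemma}\label{lemma:hilbert}
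If $\QQ(X)$ contains a function of degree $d$, then infinitely many fields of degree $d$ have an exceptional pair $(\ell,j_0)$ without complex multiplication.
\end{lemma}

\begin{proof}
Let $g$ be such a function. Let $Y$ be the modular curve attached to the group of scalars. It is irreducible over $\QQ$, and $Y\to X$ is Galois with group $\cD$. By Hilbert's irreducibility theorem, the fibre of $Y\to X\xrightarrow{g}\PP^1$ over $c$ is the spectrum of a field for infinitely many $c\in\QQ$. For such $c$, the fibre $g^{-1}(c)$ is a closed point whose residue field $K$ has degree $d$.

There are finitely many singular moduli of degree at most $d$. After discarding finitely many $c$, the point therefore comes from a curve $E/K$ without complex multiplication, and $H_{E,\ell}=\cD$. Now apply Lemma \ref{lemma:group}. The genus of $X$ is at least $2$, so by Faltings' theorem each $K$ occurs for only finitely many $c$.
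\end{proof}

\begin{lemma}\label{lemma:eta}
The field $\QQ(X)$ contains a function $u$ of degree $(\ell^2-1)/24$.
\end{lemma}

\begin{proof}
The stabiliser of $\{0,\infty\}$ in $\PGL_2(\Fl)$ has two obvious quadratic characters: the action on $\{0,\infty\}$, and $\chi\circ\det$. The group $\cD$ is the kernel of their product. Identify $X_{sp}(\ell)\to X_{sp}^+(\ell)$ with the quotient of $X_0(\ell^2)$ by the Fricke involution $w$, and put $\rho=\sqrt{-\ell}$. Then $\QQ(X)$ is the subfield of $\QQ(\rho)(X_0(\ell^2))$ fixed by the automorphism which acts as $w$ on the curve and sends $\rho$ to $-\rho$.

The function $t=\eta(\tau)/\eta(\ell^2\tau)$ lies in $\QQ(X_0(\ell^2))$ and has divisor $\frac{\ell^2-1}{24}((0)-(\infty))$ \cite[Section 3.2]{Ligozat75}. The transformation law of $\eta$ gives $t\circ w=\ell/t=-\rho^2/t$. It follows that $u=\rho\,(t-\rho)/(t+\rho)$ is fixed.
\end{proof}

\section{Inertia at $\ell$}\label{sec:inertia}

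\begin{proposition}\label{prop:local}
Let $F/\QQ_\ell$ be a finite extension with ramification index $e<n$. Let $E/F$ be an elliptic curve whose projective image modulo $\ell$ lies in $\cD$.
\begin{enumerate}
\item If $e$ is odd, then $\ell\equiv7\pmod{12}$, $e=n/3$, and $j(E)$ reduces to $0$.
\item If $\ell\equiv7\pmod{12}$, then $E$ does not have potentially supersingular reduction.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $k=3$ if $j(E)$ reduces to $0$, put $k=2$ if it reduces to $1728$, and put $k=1$ otherwise. Let $F'/F$ be totally ramified of degree $k$, and let $e'=ke$. Over $F'$ some quadratic twist of $E$ is semistable, and we replace $E$ by it. This does not change the projective representation.

The image of Galois has order prime to $\ell$, so inertia acts tamely. Let $I\subseteq\cD$ be the projective image of the inertia group of $F'$. It is cyclic. The determinant on inertia is $\theta^{e'}$, where $\theta$ is the fundamental character of level one of $F'$. So $I$ contains a reflection exactly when $e'$ is odd, and therefore
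\begin{equation}\label{eq:order}
|I|=2\ \text{ if $e'$ is odd},\qquad |I|\text{ divides }n\ \text{ if $e'$ is even}.
\end{equation}
We compare this with \cite[Sections 1.9--1.12]{Serre72}.

Suppose that the reduction is ordinary or multiplicative. Only (1) needs proof, so let $e$ be odd. We have $k\neq2$, because $1728$ is supersingular. Thus $e'$ is odd. Inertia acts through the characters $\theta^{e'}$ and $1$, so \eqref{eq:order} gives $n\mid ke$. Since $e<n$ is odd, this forces $k=3$ and $e=n/3$. In particular $\ell\equiv1\pmod3$.

Suppose now that the reduction is supersingular. We must show that $\ell\equiv2\pmod3$ and that $e$ is even. Let $a>0$ be the normalised valuation in $F'$ of the coefficient of $T^\ell$ in the series $[\ell](T)$ of the formal group. There are two possible Newton polygons.
\begin{itemize}
\item If $a\geq\ell e'/(\ell+1)$, then inertia acts through the $e'$-th power of a fundamental character of level two, so $|I|=(\ell+1)/\gcd(\ell+1,e')$. For odd $e'$ this is divisible by $4$, contrary to \eqref{eq:order}. So $e'$ is even, and $|I|$ divides $\gcd(n,\ell+1)=1$. Hence $e'\geq\ell+1$.
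\item If $a<\ell e'/(\ell+1)$, then the non-zero points of one line in $E[\ell]$ have valuation $(e'-a)/(\ell-1)$, and the points off this line have valuation $a/(\ell^2-\ell)$. Tameness gives $\ell\mid a$. Hence $e'>\ell+1$.
\end{itemize}
In both cases $e'>2e$, so $k=3$. Thus $0$ is supersingular, that is, $\ell\equiv2\pmod3$.

Assume finally that $e$ is odd. Then $e'=3e$ is odd, and we are in the second case. From $a<e'<3n<2\ell$ we get $a=\ell$. Inertia acts by $\theta^{e'-\ell}=\theta^{e'-1}$ on the distinguished line, and hence by $\theta$ on the quotient. Now \eqref{eq:order} requires $e'-2\equiv n\pmod{2n}$. This is impossible, since $2n<e'-2<3n$.
\end{proof}

\section{The Mordell-Weil group of $J_0(\ell)$ and a reciprocity law}\label{sec:reciprocity}

Let $J=J_0(\ell)$, and let $B\subseteq J$ be the sum of the abelian subvarieties attached to the newforms $f$ with $L(f,1)=0$. Then $J/B$ is the winding quotient, and $(J/B)(\QQ)$ is finite by Kolyvagin and Logachev \cite{KL89}. Both $J$ and $B$ have purely toric reduction at $\ell$. Much more precise results than the next lemma are due to Emerton \cite{Emerton03}; we include a short proof of what we need.

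\begin{lemma}\label{lemma:odd}
The group $(J/B)(\QQ)$ and the component group $\Phi$ of $B$ at $\ell$ have odd order.
\end{lemma}

\begin{proof}
The Eisenstein ideal of the Hecke algebra $\mathbb T$ has index equal to the numerator of $(\ell-1)/12$, which is odd. So no maximal ideal $\fm$ of $\mathbb T$ above $2$ is Eisenstein. Consequently every Jordan--H\"older factor of the $\mathbb T[G_\QQ]$-module $J[2]$ is an irreducible two-dimensional representation $V_\fm$ over some $\mathbb T/\fm$. It has trivial determinant and is unramified outside $2\ell$. For these facts see \cite[II.9.7 and II.14]{Mazur77} and \cite[Section 5]{Ribet90}. In particular, no subquotient of $J[2^r]$ has a non-zero $G_\QQ$-invariant vector, so $J/B$ has no rational point of order $2$.

By Tate \cite{Tate94}, no irreducible representation of $G_\QQ$ in $\operatorname{SL}_2$ over a finite field of characteristic $2$ is unramified outside $2$. So the invariants of an inertia group $I_\ell$ in $V_\fm$ have dimension at most one. Applying this to a composition series of $B[2]$, we get $|B[2]^{I_\ell}|\leq2^{\dim B}$. On the other hand, toric reduction gives $|B[2]^{I_\ell}|=2^{\dim B}\,|\Phi[2]|$. Hence $\Phi[2]=0$.
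\end{proof}

Let $S\subset\mathbb F_{\ell^2}$ be the set of supersingular $j$-invariants. The Hecke operators act on $\ZZ[S]$ by summing over isogenous curves, and $\RR[S]$ is the direct sum of an Eisenstein line and one line for each newform $f$ of weight $2$ and level $\ell$. We call $m=\sum m_s[s]\in\ZZ[S]$ \textit{admissible} if
\begin{itemize}
\item $\sum m_s=0$, and $m_{s^\ell}=m_s$ for all $s$;
\item the $f$-component of $m$ is zero whenever $L(f,1)=0$.
\end{itemize}
For such $m$ we put
\[
R_m(x)=\prod_{s\in S}(x-s)^{m_s}\in\Fl(x),\qquad\text{so that }R_m(\infty)=1.
\]
A bar will denote reduction from $\PP^1(\overline{\QQ}_\ell)$ to $\PP^1(\overline{\mathbb F}_\ell)$.

\begin{proposition}\label{prop:reciprocity}
Let $E$ be an elliptic curve over a number field $K$ which is not potentially supersingular at any prime above $\ell$. Suppose that $G_K$ preserves a set $\Omega$ of lines in $E[\ell]$ with $|\Omega|$ odd. Then for every admissible $m$ the product
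\[
\prod_{\sigma\colon K\to\overline{\QQ}_\ell}R_m\bigl(\overline{\sigma(j(E))}\bigr)
\]
is a square in $\Fl^*$.
\end{proposition}

\begin{proof}
We use the semistable model of $X_0(\ell)$ over $\ZZ_\ell$ \cite[VI.6]{DR73}. Its special fibre is the union of two projective lines $\Gamma_\infty$ and $\Gamma_0$. They contain the cusps $\infty$ and $0$, and have coordinates $j$ and $j'=j\circ w_\ell$ respectively. On $\Gamma_0$ we have $j=(j')^\ell$. For each $s\in S$, the point $j=s$ of $\Gamma_\infty$ is glued to the point $j'=s^\ell$ of $\Gamma_0$.

The identity component of the special fibre of the N\'eron model of $J$ is the torus $T=\operatorname{Pic}^0(\Gamma_\infty\cup\Gamma_0)$ \cite[Section 9.7]{BLR90}. As a Hecke module, its character group is the degree zero part of $\ZZ[S]$ \cite[Section 3]{Ribet90}. Explicitly, take a divisor on the smooth locus which equals $\operatorname{div}(g_\infty)$ on $\Gamma_\infty$ and $\operatorname{div}(g_0)$ on $\Gamma_0$. The character $m$ sends its class to
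\begin{equation}\label{eq:character}
\prod_{s\in S}\bigl(g_\infty(s)/g_0(s^\ell)\bigr)^{m_s}.
\end{equation}

The divisor $\sum_{A\in\Omega}(E,A)$ on $X_0(\ell)$ is defined over $K$. Let $Z$ be its trace to $\QQ$. By hypothesis, $Z$ specialises into the smooth locus, to $\Fl$-rational divisors $Z_\infty$ on $\Gamma_\infty$ and $Z_0$ on $\Gamma_0$. The point
\[
y=\bigl[Z-\deg(Z_\infty)(\infty)-\deg(Z_0)(0)\bigr]\in J(\QQ)
\]
therefore reduces to a point $\tilde y\in T(\Fl)$. Extend $R_m$ multiplicatively to divisors, using the coordinate of each component. Then \eqref{eq:character} gives
\[
m(\tilde y)=R_m(Z_\infty)/R_m(Z_0),
\]
and both terms lie in $\Fl^*$.

By Lemma \ref{lemma:odd} there is an odd integer $N$ such that $Ny$ lies in $B(\QQ)$ and reduces into the torus $T_B$ of $B$. Only newforms with $L(f,1)=0$ occur in the character group of $T_B$, and this group is torsion-free. So the pullback of $m$ to $T_B$ is trivial, and $m(\tilde y)^N=1$. Thus $m(\tilde y)$ is a square, and so is $R_m(Z_\infty)R_m(Z_0)$.

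Since $Z_0$ is stable under Frobenius, $R_m(Z_0)$ does not change if we evaluate it with $j$ in place of $j'$. Hence $R_m(Z_\infty)R_m(Z_0)$ is the $|\Omega|$-th power of the product in the statement. As $|\Omega|$ is odd, the result follows.
\end{proof}

\begin{proposition}\label{prop:criterion}
Suppose that $X$ has a closed point of odd degree $d<n$. Then $\ell\equiv7\pmod{12}$, and $R_m(0)$ is a square in $\Fl^*$ for every admissible $m$.
\end{proposition}

\begin{proof}
The point is not a cusp. So it comes from a curve $E$ over a field $K$ of degree $d$ with $H_{E,\ell}\subseteq\cD$. For a prime $\lambda\mid\ell$ of $K$, let $e_\lambda$ and $f_\lambda$ be the ramification index and the residue degree, and let $j_\lambda$ be the reduction of $j(E)$. Since $\sum e_\lambda f_\lambda=d$, some $e_\lambda$ is odd and all are less than $n$. By Proposition \ref{prop:local}, we have $\ell\equiv7\pmod{12}$, no $j_\lambda$ is supersingular, and $j_\lambda=0$ whenever $e_\lambda$ is odd.

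Apply Proposition \ref{prop:reciprocity}, taking for $\Omega$ an orbit of $\cD$ of size $n$. It shows that $\prod_\lambda\operatorname{N}_\lambda(R_m(j_\lambda))^{e_\lambda}$ is a square, where $\operatorname{N}_\lambda$ is the norm from the residue field to $\Fl$. The factors with $e_\lambda$ even are squares. Every other factor equals $R_m(0)^{e_\lambda f_\lambda}$, and the sum of these exponents is odd.
\end{proof}

\section{Gross vectors and the set $\cE$}\label{sec:gross}

For a discriminant $D<0$ with $\chi(D)=-1$, the roots of $H_D$ have supersingular reduction. The \textit{Gross vector} of $D$ is
\[
e_D=\sum_{H_D(j)=0}[\,\overline{j}\,]\in\ZZ[S].
\]
It is invariant under Frobenius, and its degree is the class number $h(D)$. Let $2w_s$ be the number of automorphisms of a supersingular curve with invariant $s$. We give $\RR[S]$ the positive definite pairing for which the $[s]$ are orthogonal and $\langle[s],[s]\rangle=w_s$.

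\begin{theorem}[{Gross \cite{Gross87}, Zhang \cite{Zhang01}; see also \cite{Parent05}}]\label{thm:Gross}
Let $D<0$ be a fundamental discriminant with $\chi(D)=-1$, and let $f$ be a newform of weight $2$ and level $\ell$. If $e_{D,f}$ is the $f$-component of $e_D$, then $\langle e_{D,f},e_{D,f}\rangle$ is a non-zero multiple of $L(f,1)L(f\otimes\leg{D}{\cdot},1)$.
\end{theorem}

So $e_{D,f}=0$ when $L(f,1)=0$. The same holds for $e_{Dc^2}$ when $\ell\nmid c$, by induction on $c$. Indeed, $T_ce_D$ is a rational linear combination of the $e_{Db^2}$ with $b\mid c$, and the coefficient of $e_{Dc^2}$ in it is not zero.

\begin{proposition}\label{prop:nonsquare}
If $\ell\equiv7\pmod{12}$ and $\ell\notin\cE$, then $R_m(0)$ is a non-square for some admissible $m$.
\end{proposition}

\begin{proof}
Here $\chi(-1)=\chi(3)=-1$, $0\notin S$ and $e_{-4}=[1728]$. If $\chi(D)=-1$, then $m=e_D-h(D)e_{-4}$ is admissible, and
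\[
R_m(0)=H_D(0)/(-1728)^{h(D)}.
\]
Since $-1728$ is a square, the case $\ell\equiv7\pmod{24}$ follows from the definition of $\cE$.

Now let $\ell\equiv19\pmod{24}$, so that $\chi(2)=-1$. The set $S'=S\setminus\{1728\}$ has $r=(\ell-7)/12$ elements. The Eisenstein line is spanned by $\sum_s[s]/w_s=\frac12[1728]+\sum_{s\in S'}[s]$. Hence $m=\sum_{s\in S'}[s]-r[1728]$ is admissible, and $R_m(0)=\prod_{s\in S'}(s/1728)$.

The Hasse invariant is $E_{\ell-1}\equiv E_6\Delta^r\prod_{s\in S'}(j-s)\pmod\ell$; see \cite{KZ98}. We evaluate it on $y^2=x^3+1$, where $E_4=0$, $E_6=864$ and $\Delta=-E_6^2/1728$. The trace of Frobenius $a_\ell$ of this curve therefore satisfies
\[
a_\ell\equiv864^{2r+1}R_m(0)\pmod\ell.
\]
As $\chi(864)=\chi(6)=1$, it is enough to show that $\chi(a_\ell)=-1$.

Write $4\ell=a_\ell^2+3b^2$. The point $(0,1)$ has order $3$, so $a_\ell\equiv\ell+1\equiv2\pmod3$. For every odd prime $p\mid a_\ell$ we have $\chi(p)=\leg{-\ell}{p}=\leg{-3}{p}=\leg p3$. The characters $\chi$ and $\leg{\cdot}{3}$ also agree at $-1$ and at $2$. Hence $\chi(a_\ell)=\leg{a_\ell}{3}=-1$.
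\end{proof}

\begin{proposition}\label{prop:sieve}
The set $\cE$ has no element below $60000$.
\end{proposition}

\begin{proof}
Let $\ell\in\cE$. Then $\chi(-1)=\chi(3)=-1$ and $\chi(2)=1$, and $\chi(|D|)=1$ implies $\chi(H_D(0))=1$. Table \ref{table:constants} lists the classical values of $H_D(0)$ for ten discriminants of class number one or two. Read from top to bottom, each row gives the value in its last column. For $D=-19$ and $D=-52$ the reason is that $H_D(0)$ is a non-residue, so $\chi(|D|)=-1$. In the other rows $\chi(|D|)=1$ is already known.

\begin{table}[ht]
\begin{tabular}{c c c}
$D$&$H_D(0)^{1/3}$&Consequence\\ \hline\hline
$-8$&$-2^2\cdot5$&$\chi(5)=-1$\\
$-16$&$-2\cdot3\cdot11$&$\chi(11)=1$\\
$-19$&$2^5\cdot3$&$\chi(19)=-1$\\
$-32$&$2^2\cdot5^2\cdot23$&$\chi(23)=1$\\
$-52$&$-2^4\cdot3^2\cdot5^2\cdot23$&$\chi(13)=-1$\\
$-64$&$-2\cdot3^2\cdot23\cdot47$&$\chi(47)=-1$\\
$-99$&$-2^{11}\cdot11\cdot17$&$\chi(17)=-1$\\
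$-88$&$2^4\cdot3^2\cdot5^2\cdot17\cdot41$&$\chi(41)=-1$\\
$-60$&$3^2\cdot5\cdot29\cdot41$&$\chi(29)=1$\\
$-72$&$2^4\cdot5^2\cdot29\cdot53$&$\chi(53)=1$
\end{tabular}
\medskip
\caption{Conditions on a prime of $\cE$.}\label{table:constants}
\end{table}

In every row the conclusion is $\chi(p)=\leg p7$. Equivalently, $7\ell$ is a non-zero square modulo $p$. The conditions at $5$ and $11$, together with $\ell\equiv7\pmod{24}$, give
\[
\ell\equiv7,\ 127,\ 343,\ 607,\ 703,\ 943,\ 967,\ 1063,\ 1183\text{ or }1207\pmod{1320}.
\]
Among the positive integers below $60000$ in these classes, the conditions at $13$, $17$, $19$, $23$ and $29$ leave only multiples of $7$ and the four numbers $27367$, $44887$, $51343$ and $54463$. These fail the condition at $41$, $41$, $47$ and $53$ respectively.
\end{proof}

\begin{proposition}\label{prop:density}
The set $\cE$ has density zero in the primes.
\end{proposition}

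\begin{proof}
There are infinitely many primes $q\equiv5\pmod9$ with $4q+1$ squarefree. This follows from the usual squarefree sieve over primes, as in \cite{Mirsky49}: the proportion of these $q$ for which $4q+1$ has a square factor is at most $\sum_{p\geq5}1/(p^2-p)<1$. For such $q$, the number $D=-(4q+1)/3$ is a fundamental discriminant prime to $3$. The formula of Gross and Zagier \cite[Theorem 1.3]{GZ85} for the pair $(-3,D)$ reads
\[
H_D(0)^2=\prod_{\substack{x\in\ZZ,\ a,b>0\\ x^2+4ab=4q+1}}a^{3\varepsilon(b)},
\]
where $\varepsilon(b)=\pm1$ and $\varepsilon(1)=1$. The prime $q$ divides $a$ only for $(x,a,b)=(\pm1,q,1)$. Hence $q$ divides $H_D(0)$ exactly three times, while $q\nmid D$.

Given a finite set of primes, we can take $q$ so large that $q$ and some prime factor of the squarefree number $D$ lie outside it. By induction we find $D_1,\dots,D_k$ such that the $2k$ numbers $D_i$ and $H_{D_i}(0)$ are independent in $\QQ^*/\QQ^{*2}$. For $\ell\in\cE$ there is no $i$ for which $D_i$ and $H_{D_i}(0)$ are both non-residues. So the upper density of $\cE$ is at most $(3/4)^k$, for every $k$.
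\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:points}]
Propositions \ref{prop:criterion} and \ref{prop:nonsquare} exclude points of odd degree less than $n$, and $X$ has a cusp of degree $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
A field $K$ of odd degree $d$ does not contain $\sqrt{\ell^*}$, so $\ell\equiv3\pmod4$ by Theorem \ref{thm:Sutherland}. As $2d+1\geq7$, we may assume that $\ell\geq11$. By Lemma \ref{lemma:group}, $X$ has a $K$-point, and hence a closed point of odd degree at most $d$. If $\ell\notin\cE$, then Theorem \ref{thm:points} gives $(\ell-1)/2\leq d$. The claims about $\cE$ are Propositions \ref{prop:sieve} and \ref{prop:density}. Finally, if $d<10^4$, then $\ell<60000$ by Theorem \ref{thm:Anni}, so $\ell\notin\cE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eleven}]
Let $\ell=11$, and let $\pi\colon X\to C$ be the double cover. By Theorem \ref{thm:points}, $X$ has no closed point of degree $1$ or $3$. Together with Lemma \ref{lemma:group}, this proves (1).

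The five invariants in (2) have complex multiplication by the orders of discriminant $D=-7$, $-28$, $-8$, $-19$ and $-43$, and $11$ splits in each of these orders. Let $E/\QQ$ have one of these invariants. Its projective image preserves the pair of eigenlines of the order, and it acts on this pair through the character of $\QQ(\sqrt D)$. A quadratic twist of $E$ has good ordinary reduction at $11$, so inertia at $11$ fills the projective Cartan subgroup. The image is therefore the whole stabiliser of the pair.

The character $\chi\circ\det$ corresponds to $\QQ(\sqrt{-11})$. So over $\QQ(\sqrt{-11D})$ the image is the kernel of the product of the two characters, which is $\cD$. By Lemma \ref{lemma:group}, the five pairs are exceptional. They give five closed points of degree $2$ on $X$, and a cusp gives a sixth. By Theorem \ref{thm:GHK} there are no others. As $11$ is not exceptional for $\QQ(\sqrt{-11})$ \cite[Proposition 1.3]{BanwaitCremona14}, part (2) follows.

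For (3) it is enough, by Lemma \ref{lemma:hilbert}, to find a function of each degree $d\geq4$ in $\QQ(X)$.

\smallskip\noindent\textit{Even $d$.} The function $x$ on $C$ has degree $2$. The rational point $P_1=(0,1)$ is not a Weierstrass point, so $kP_1$ is the polar divisor of a function in $\QQ(C)$ for each $k\geq3$. Pull these functions back by $\pi$.

\smallskip\noindent\textit{Odd $d\neq7$.} The function $u$ of Lemma \ref{lemma:eta} has degree $5$. For $d\geq9$, take $g\in\QQ(X)$ of even degree $d-5$, and choose $c\in\QQ$ such that $u^{-1}(c)$ contains no pole of $g$. Then $g+1/(u-c)$ has degree $d$.

\smallskip\noindent\textit{The case $d=7$.} The function $u$ has odd degree, so it does not factor through $\pi$. We can therefore choose a rational fibre $F$ of $u$ which contains no fibre of $\pi$. The section $1$ of the rank two bundle $\pi_*\cO_X(F)$ then vanishes nowhere, and we get an exact sequence
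\[
0\to\cO_C\to\pi_*\cO_X(F)\to\cO_C(M)\to0.
\]
Comparing Euler characteristics gives $\deg M=2$. Twisting by a divisor class $\alpha$ of degree zero on $C$, we find
\begin{equation}\label{eq:h0}
h^0(F+\pi^*\alpha)\leq h^0(\alpha)+h^0(M+\alpha)=1\qquad\text{if }\alpha\neq0,\ K_C-M.
\end{equation}
Write $C(\QQ)=\{P_1,\dots,P_6\}$. The Jacobian of $C$ has infinitely many rational points. So there is a rational divisor $\beta$ of degree zero such that \eqref{eq:h0} applies to all six classes $\beta+P_1-P_i$. The divisor $G=F+\pi^*(\beta+P_1)$ has degree $7$, so $h^0(G)\geq2$ by Riemann--Roch.

Let $W$ be the base divisor of $|G|$, which is defined over $\QQ$. Its degree is not $1$ or $3$, since $X$ has no points of these degrees. If $\deg W=2$, then $W=\pi^*P_i$ for some $i$ by Theorem \ref{thm:GHK}, and $h^0(G-W)\geq2$ contradicts \eqref{eq:h0}. If $\deg W\geq4$, then $\QQ(X)$ contains a non-constant function of degree at most $3$. This is impossible, because $X$ has only six closed points of degree at most $3$. Hence $W=0$, and $|G|$ provides a function of degree $7$.
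\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:small}]
By Theorems \ref{thm:Sutherland}, \ref{thm:Anni} and \ref{thm:odd}, an exceptional prime satisfies $\ell\equiv3\pmod4$ and $7\leq\ell\leq2d+1$. The prime $11$ occurs for $d=5$ and $d=7$ by Theorem \ref{thm:eleven}. The prime $7$ occurs in every degree, since Sutherland's curve $E/\QQ$ remains exceptional over each field which is linearly disjoint from $\QQ(E[7])$.
\end{proof}

\end{document}
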